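\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\dn}{\partial_\nu}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title[Quintic waves with boundary damping]{Stabilizing the energy-critical wave equation to a finite dimensional attractor by nonlinear feedback on part of the boundary}
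\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The wave equation with a quintic source is studied on a smooth bounded 3D domain without interior damping. A nonlinear velocity feedback acts on an open part of the boundary and the rest is clamped. The two parts may touch, and their interface is arbitrary. It is shown that the problem is globally well posed, with Strichartz norms bounded in terms of the energy. If the feedback region satisfies the multiplier condition, in particular if it is the whole boundary, a compact global attractor exists. For a nondegenerate feedback the attractor is regular and finite dimensional, and there is a generalized exponential attractor. Earlier results of this kind for boundary damping required a source of at most cubic growth. The proof splits a solution into a Dirichlet wave, a boundary-driven wave and a harmonic function, and compares the first of these with a solution in the whole space.
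\end{abstract}
\maketitle

\section{Introduction}

Fix a bounded domain $\Omega\subset\R^3$ of class $C^\infty$ with outer normal $\nu$. Split its boundary $\Gamma$ into a nonempty relatively open part $\Gamma_1$ and the remainder $\Gamma_0$, which may be empty. We study the \emph{energy-critical} wave equation with \emph{boundary} dissipation:
\begin{equation}\label{P}
\left\{\begin{aligned}
&u_{tt}-\Delta u+f(u)=h &&\text{in }\R^+\times\Omega,\\
&\dn u+u+g(u_t)=0 &&\text{on }\R^+\times\Gamma_1,\\
&u=0 &&\text{on }\R^+\times\Gamma_0,\\
&u(0)=u_0,\quad u_t(0)=u_1 &&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
The feedback $g$ is monotone and the source $f$ is quintic. The cubic--quintic law $f(s)=s^5+\alpha s^3+\beta s$, with arbitrary real $\alpha,\beta$, is a typical example.

Lasiecka and Narciso \cite{LN} proved that quintic waves can be driven to a finite dimensional set, on which finite dimensional control methods become applicable. Their damper acts at every point of $\Omega$ and is itself quintic. It gives $u_t\in L^6((0,T)\times\Omega)$, and this integrability replaces Strichartz estimates throughout their analysis. In control problems the actuator usually reaches only the boundary, or part of it. It is therefore natural to ask whether the same conclusion can be obtained from the boundary. For sources of at most \emph{cubic} growth it can \cite{CEL1,CEL2,CLT}. To our knowledge the question has remained open for every exponent above three.

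There are three difficulties. First, without interior damping one needs Strichartz estimates. These are known for homogeneous Dirichlet and Neumann conditions \cite{BLP,BSS}, but the feedback is not a perturbation of either, since Neumann data in $L^2$ do not in general produce finite energy waves. Second, the usual nonconcentration argument at the quintic exponent gives no bound on the Strichartz norm in terms of the energy, even for the Dirichlet problem. This obstruction is discussed in \cite{KSZ,SZ,LN}. Third, solutions are singular where $\Gamma_0$ meets $\Gamma_1$, so the usual multiplier identities cannot be applied to them directly.

We overcome these difficulties and show that \emph{quintic waves can be stabilized to a finite dimensional attractor by a feedback acting only on part of the boundary}. In a ball, for instance, any open cap containing a closed hemisphere suffices.

\section{Functional Setting, Assumptions and Main Results}

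\subsection{Functional framework and structural assumptions}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\|\cdot\|=\|\cdot\|_2$. The inner products of $L^2(\Omega)$ and $L^2(\Gamma)$ are $(\cdot,\cdot)$ and $\la\cdot,\cdot\ra$. Set
\[
V=\{u\in H^1(\Omega):u=0\text{ a.e. on }\Gamma_0\},\qquad (u,v)_V=(\nabla u,\nabla v)+\la u,v\ra ,
\]
and let $\lambda_1>0$ be the largest constant with $\lambda_1\|u\|^2\le\|u\|_V^2$ on $V$. The phase space is $\cH=V\times L^2(\Omega)$. Capital letters denote states: $U=(u,u_t)$, $W=(w,w_t)$, $Z=(z,z_t)$.

When a time interval $I$ is understood, we put $L^pL^q=L^p(I;L^q)$, $\Sigma=I\times\Gamma$ and $\Sigma_1=I\times\Gamma_1$. The $L^2$ norms on the last two sets are $\|\cdot\|_\Sigma$ and $\|\cdot\|_{\Sigma_1}$. We write $\Box=\partial_t^2-\Delta$, and $\iint$ is the integral over $I\times\Omega$. H\"older's inequality gives
\begin{equation}\label{interp}
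\|u\|_{L^5L^{10}}^5\le\|u\|_{L^\infty L^6}\|u\|_{L^4L^{12}}^4 .
\end{equation}

\begin{assumption}\label{A1}
The force $h$ belongs to $L^2(\Omega)$, and $g$, $f$ are as follows.
\begin{itemize}
\item $g$ is continuous and nondecreasing, $sg(s)>0$ for $s\ne0$, and for some $c_0,c_1>0$
\[
c_0|s|\le|g(s)|\le c_1|s|\qquad\text{for }|s|\ge1 .
\]
\item $f\in C^1(\R)$ satisfies $|f'(s)|\le C(1+s^4)$ and
\begin{equation}\label{hf}
\lim_{|s|\to\infty}\frac{f(s)}{s^5}=\kappa\ge0,\qquad \liminf_{|s|\to\infty}\frac{f(s)}s>-\lambda_1 .
\end{equation}
\end{itemize}
\end{assumption}

The second condition in \eqref{hf} is automatic when $\kappa>0$. We record three elementary consequences of Assumption \ref{A1}. For some $c>0$, all real $s,r$ and every $\eps>0$,
\begin{gather}
(g(s)-g(r))(s-r)\ge cs^2-C(1+r^2),\label{g1}\\
s^2+g(s)^2\le\eps+C_\eps\, sg(s),\label{g2}\\
|f(s)-\kappa s^5|\le\eps|s|^5+C_\eps .\label{f1}
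\end{gather}
With $F(s)=\int_0^sf$, the energy
\[
E(U)=\tfrac12\|U\|_\cH^2+\int_\Omega F(u)\,dx-(h,u)
\]
is continuous on $\cH$ and satisfies $c\|U\|_\cH^2-C\le E(U)\le C(1+\|U\|_\cH^6)$.

The next hypothesis is needed only for the long-time behavior.

\begin{assumption}\label{A2}
For some $x_0\in\R^3$, with $m(x)=x-x_0$, the closure of
$\Gamma_+=\{x\in\Gamma:m\cdot\nu>0\}$ is contained in $\Gamma_1$.
\end{assumption}

If $\Gamma_1=\Gamma$, this holds in every domain. For finite dimensionality we also require the feedback to be nondegenerate:
\begin{equation}\label{nondeg}
c_0\le\frac{g(s)-g(r)}{s-r}\le c_1\qquad\text{for all }s\ne r .
\end{equation}

\subsection{Statements of the main results}
As in \cite{KSZ}, we work with solutions of Shatah--Struwe type.

\begin{definition}\label{sol}
A \textbf{solution} of \eqref{P} on $[0,T]$ is a function $u\in L^4(0,T;L^{12}(\Omega))$ such that $U\in C([0,T];\cH)$, $U(0)=(u_0,u_1)$, the trace of $u$ lies in $H^1(0,T;L^2(\Gamma))$, and
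\[
\frac d{dt}(u_t,\psi)+(u,\psi)_V+\la g(u_t),\psi\ra+(f(u),\psi)=(h,\psi)\qquad\text{for all }\psi\in V
\]
in the sense of distributions on $(0,T)$. On $\Gamma$, $u_t$ means the time derivative of the trace.
\end{definition}

\begin{theorem}\label{T1}
Under Assumption \ref{A1} the following statements hold.
\begin{itemize}
\item[\bf(I)] {\bf Global solutions:} For each $U_0\in\cH$, problem \eqref{P} has exactly one solution, and it exists for all $t\ge0$.
\item[\bf(II)] {\bf Energy equality:} For $t\ge s\ge0$,
\begin{equation}\label{EE}
E(U(t))+\int_s^t\la g(u_t),u_t\ra\,d\tau=E(U(s)).
\end{equation}
\item[\bf(III)] {\bf Uniform Strichartz bound and Hadamard well-posedness:} For each $R$ there is $C_R$ such that solutions with initial data of norm at most $R$ satisfy, for all $t\ge0$,
\begin{gather}
\|u\|_{L^4(t,t+1;L^{12}(\Omega))}\le C_R,\label{ETS}\\
\|U^1(t)-U^2(t)\|_\cH\le e^{C_R(1+t)}\|U^1(0)-U^2(0)\|_\cH .\label{Lip}
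\end{gather}
\end{itemize}
\end{theorem}

Thus $S_tU_0=U(t)$ defines a dynamical system $(\cH,S_t)$. Let $\cN$ be its set of stationary points. Let $\mathrm M^u(\cN)$ be the union of the full trajectories that approach $\cN$ as $t\to-\infty$.

\begin{theorem}\label{T2}{\bf[Global attractor]}
Under Assumptions \ref{A1} and \ref{A2}, the system $(\cH,S_t)$ has a compact global attractor $\fA$, and $\fA=\mathrm M^u(\cN)$. Every solution approaches $\cN$ in $\cH$ as $t\to+\infty$.
\end{theorem}

In this theorem $g$ may vanish to any order at the origin.

\begin{theorem}\label{T3}{\bf[Quasi-stability]}
Suppose that \eqref{nondeg} holds as well. Then there are a closed, bounded, forward invariant absorbing set $\fB$ and constants $C,\varrho>0$ such that any two solutions starting in $\fB$ satisfy
\begin{equation}\label{QS}
\|U^1(t)-U^2(t)\|_\cH^2\le Ce^{-\varrho t}\|U^1(0)-U^2(0)\|_\cH^2+C\sup_{0\le s\le t}\|u^1(s)-u^2(s)\|^2 .
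\end{equation}
\end{theorem}

\begin{theorem}\label{T4}{\bf[Properties of the attractor]}
Let Assumptions \ref{A1}, \ref{A2} and condition \eqref{nondeg} hold.
\begin{itemize}
\item[\bf(I)] {\bf Finite dimensionality:} The fractal dimension of $\fA$ in $\cH$ is finite.
\item[\bf(II)] {\bf Regularity:} There is $R_*$ such that every full trajectory in $\fA$ satisfies
\[
\|u_{tt}(t)\|+\|u_t(t)\|_V+\|\Delta u(t)\|+\|u(t)\|_\infty\le R_*\qquad\text{for a.e. }t\in\R .
\]
If $\Gamma_1$ is a union of components of $\Gamma$, then $\fA$ is bounded in $H^2(\Omega)\times H^1(\Omega)$.
\item[\bf(III)] {\bf Exponential attractor:} There is a compact forward invariant subset of $\cH$ that attracts bounded sets exponentially in $\cH$ and has finite fractal dimension in $L^2(\Omega)\times V'$.
\item[\bf(IV)] {\bf Exponential stabilization:} If $h=0$ and $sf(s)\ge0$ for all $s$, then there is $\varrho_0>0$ such that $\|S_tU_0\|_\cH\le C_Re^{-\varrho_0t}\|U_0\|_\cH$ whenever $\|U_0\|_\cH\le R$.
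\end{itemize}
\end{theorem}

\begin{remark}
Linear growth of $g$ at infinity is the usual hypothesis for boundary feedback \cite{LTa,CEL1}. Without it uniform decay can fail even when $f=0$ \cite{VM}. The existence of the limit $\kappa$ is not required in \cite{LN}; here it permits a comparison with the pure quintic equation in $\R^3$. Uniqueness is asserted only in the class of Definition \ref{sol}.
\end{remark}

We outline the method. A solution is written as $u=w+y+q$. Here $q$ is the harmonic extension of the trace of $u$, the wave $y$ is driven by the boundary velocity, and $w$ solves a homogeneous Dirichlet problem. Each part obeys an $L^4L^{12}$ estimate (Lemma \ref{split}). Boundary multiplier identities are applied only to $w$, so the singularities at the interface never have to be described.

The bound \eqref{ETS} rests on two further observations. The normal derivative of a quintic Dirichlet wave is bounded in $L^2(\Sigma)$ by the energy. It is therefore small on each of a controlled number of time intervals, and on such an interval the wave is close in $L^\infty L^6$ to a solution in $\R^3$ (Lemma \ref{layer}). In addition, $q$ cannot concentrate at small scales while the boundary velocity is small (Lemma \ref{noconc}). Once \eqref{ETS} is known, a single observability inequality (Proposition \ref{obs}) gives both asymptotic compactness and quasi-stability.

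\subsection{Past contributions and history of the problem}
Uniform decay for semilinear waves with nonlinear boundary feedback was established by Lasiecka and Tataru \cite{LTa}. Chueshov, Eller and Lasiecka \cite{CEL1,CEL2} constructed the global attractor for feedback on the whole boundary and studied its dimension. Chueshov, Lasiecka and Toundykov \cite{CLT} treated feedback on part of the boundary, with a Neumann-type condition on the remainder. These are the closest predecessors of Theorems \ref{T2}--\ref{T4}. Their sources are at most cubic, hence locally Lipschitz from $H^1$ to $L^2$. The well-posedness theory of \cite{BL} allows larger exponents but relies on superlinear interior damping. For the linear equation with touching $\Gamma_0$ and $\Gamma_1$, see \cite{KZ,CR}.

Beyond the cubic exponent, the long-time theory has relied on interior damping. Attractors for quintic waves were obtained with linear damping in \cite{KSZ} and with superlinear damping in \cite{LMHZ,LN}. Nonlocal damping with a subquintic source is treated in \cite{LLN}. In all these works the damping acts throughout the domain. Localized linear interior damping is studied in \cite{DLZ,JL} for subquintic sources, and in \cite{La} for the quintic equation on certain manifolds without boundary. Some of these results need only the geometric control condition. Our unique continuation step involves a time-dependent potential, for which that condition is not sufficient in general \cite{LLZ}.

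Global solvability of the quintic Dirichlet problem is due to Burq, Lebeau and Planchon \cite{BLP}. A bound of the form \eqref{ETS} is known in $\R^3$ \cite{BG,Tao}, and Savostianov and Zelik \cite{SZ} transferred it to the torus. Proposition \ref{dirichlet} makes such a transfer in the presence of a boundary. We also use the regularity theory for Dirichlet boundary inputs \cite{LLT,Am,LT04} and the theory of quasi-stable systems \cite{CL}.

\section{Proof of Theorem \ref{T1}: Strichartz Bounds and the Dynamical System $(\cH,S_t)$}

Throughout, $I=[a,b]$ is a compact interval. Constants may depend on an upper bound for its length $|I|$, but not on a lower bound.

\subsection{Known results}
Let $A$ be $-\Delta$ with the Dirichlet condition on all of $\Gamma$. Let $D$ be the harmonic extension. It is bounded from $L^2(\Gamma)$ to $L^2(\Omega)$ and from $H^{1/2}(\Gamma)$ to $H^1(\Omega)$. A \emph{Dirichlet wave} on $I$ is a function $w\in C(I;H_0^1)\cap C^1(I;L^2)$ with $\Box w\in L^1L^2$.

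\smallskip
\noindent{\bf(K1)} (\cite{BSS} for the Strichartz norm, \cite{LLT} for the rest.) Every Dirichlet wave satisfies
\[
\sup_I\|W\|_\cH+\|w\|_{L^4L^{12}}+\|\dn w\|_\Sigma\le C\big(\|W(a)\|_\cH+\|\Box w\|_{L^1L^2}\big).
\]
Green's formula holds for $w$ with test functions in $H^1(\Omega)$. For every smooth vector field $X$ on $\overline\Omega$,
\begin{equation}\label{rellich}
\begin{aligned}
\iint\Box w\,X\cdot\nabla w={}&(w_t,X\cdot\nabla w)\Big|_a^b-\frac12\int_\Sigma X\cdot\nu\,|\dn w|^2\\
&+\iint\Big\{\frac{\Div X}2\,(w_t^2-|\nabla w|^2)+\sum_{i,j}\partial_iX_j\,\partial_iw\,\partial_jw\Big\}.
\end{aligned}
\end{equation}

\noindent{\bf(K2)} (\cite{LT04}; see also \cite{Am}.) For $\phi\in L^2(\Sigma)$ let
\begin{equation}\label{defp}
p(t)=\sqrt A\int_a^t\sin\big((t-s)\sqrt A\big)D\phi(s)\,ds
\end{equation}
be the solution of $\Box p=0$ with boundary value $\phi$ and zero initial data. Then $\partial_tD^*p=-\dn A^{-1}p_t$ satisfies $\|\partial_tD^*p\|_\Sigma\le C\|\phi\|_\Sigma$.

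\smallskip
\noindent{\bf(K3)} (\cite{BG,Tao}.) Let $\kappa>0$. For data of norm at most $R$ in $\dot H^1(\R^3)\times L^2(\R^3)$, the equation $\Box Y+\kappa Y^5=0$ has a global finite energy solution with
$\|Y\|_{L^5L^{10}}+\|Y\|_{L^4L^{12}}\le Q_0(R)$ on $\R\times\R^3$.

\smallskip
\noindent{\bf(K4)} (\cite{GMO}.) Fix a smooth radial function $\vartheta$ supported in the unit ball with $\int\vartheta=1$, and put $\vartheta_r=r^{-3}\vartheta(\cdot/r)$. Then
\[
\|v\|_{L^6(\R^3)}\le C\|\nabla v\|_{L^2(\R^3)}^{1/3}\Big(\sup_{r>0}r^{1/2}\|\vartheta_r*v\|_{L^\infty(\R^3)}\Big)^{2/3}.
\]

\subsection{A Strichartz estimate for waves with square integrable boundary data}
Let $\cW(I)$ be the space of functions $z$ with $Z\in C(I;\cH)$ and trace in $H^1(I;L^2(\Gamma))$ for which there are $G\in L^1L^2$ and $\phi\in L^2(\Sigma_1)$ such that
\begin{equation}\label{weak}
\frac d{dt}(z_t,\psi)+(\nabla z,\nabla\psi)=(G,\psi)+\la\phi,\psi\ra\qquad\text{for all }\psi\in V.
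\end{equation}
The functions $G$ and $\phi$ are determined by $z$, and we denote them by $\Box z$ and $\dn z$. Put
\[
B(z)=\|z\|_{\Sigma_1}+\|z_t\|_{\Sigma_1}+\|\dn z\|_{\Sigma_1},\qquad
N(z)=\sup_I\|Z\|_\cH+\|\Box z\|_{L^1L^2}+B(z).
\]
By \eqref{interp}, solutions of \eqref{P} belong to $\cW(I)$. Mollifying \eqref{weak} in time, testing with the mollified velocity and passing to the limit gives
\begin{equation}\label{energy}
\frac12\|Z\|_\cH^2\Big|_s^t=\int_s^t\big\{(\Box z,z_t)+\la\dn z+z,z_t\ra\big\}\,d\tau .
\end{equation}

\begin{remark}\label{cont}
For a function defined for all $t\in\R$, continuity of $Z$ follows from $Z\in L^\infty(\R;\cH)$ and the other requirements. Indeed, apply \eqref{energy} to the difference of two time mollifications, starting at a Lebesgue point of $Z$. This shows that the mollifications converge in $\cH$ locally uniformly in time.
\end{remark}

\begin{lemma}\label{split}
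Let $z\in\cW(I)$ have trace $\gamma$, and put $q=D\gamma$. Let $w$ be the Dirichlet wave with $\Box w=\Box z$ and $W(a)=(z(a)-q(a),z_t(a))$. Then
\[
z=w+y+q,\qquad z_t=w_t+p,
\]
where
\begin{equation}\label{ybound}
\sup_I\big(\|y\|_V+\|p\|\big)+\|y\|_{L^4L^{12}}\le C\|\gamma_t\|_\Sigma .
\end{equation}
There is $\sigma\in L^2(\Sigma_1)$ such that, for a.e. $t$,
\begin{equation}\label{sigma}
(\nabla q,\nabla\psi)=\la\sigma,\psi\ra\quad\text{for all }\psi\in V,\qquad\text{and}\qquad \|\sigma+\dn w\|_{\Sigma_1}\le CB(z).
\end{equation}
Finally,
\begin{equation}\label{str}
\|\sigma\|_{\Sigma_1}+\|w\|_{L^4L^{12}}+\|q\|_{L^4L^{12}}+\|z\|_{L^4L^{12}}+\|z\|_{L^5L^{10}}\le CN(z).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the boundary-driven part.} Let $Ae=\omega^2e$. By \eqref{weak},
\[
\frac d{dt}(z-q,e)=(z_t,e)-(D\gamma_t,e),\qquad \frac d{dt}(z_t,e)=-\omega^2(z-q,e)+(\Box z,e).
\]
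Solving this system gives the decomposition, with $p$ as in \eqref{defp} for $\phi=\gamma_t$ and
\[
y(t)=-\int_a^t\cos\big((t-s)\sqrt A\big)D\gamma_t(s)\,ds .
\]
If $v$ is a finite combination of eigenfunctions of $A$, Green's formula gives
\[
\big(D\phi,\sqrt A\,e^{\pm is\sqrt A}v\big)=-\big\la\phi,\dn e^{\pm is\sqrt A}A^{-1/2}v\big\ra .
\]
The trace bound in (K1) and duality then yield
\begin{equation}\label{adm}
\Big\|\sqrt A\int_Ie^{\pm is\sqrt A}D\phi(s)\,ds\Big\|\le C\|\phi\|_\Sigma .
\end{equation}
Taking $\phi=\gamma_t\mathbf 1_{[a,t]}$ bounds $\|y\|_V+\|p\|$.

Let $P_n$ project onto the first $n$ eigenfunctions. By \eqref{adm} and (K1), the operator
\[
\phi\longmapsto\int_I\cos\big((t-s)\sqrt A\big)P_nD\phi(s)\,ds
\]
maps $L^2(I;L^2(\Gamma))$ to $L^4L^{12}$ with norm bounded independently of $n$. Since $2<4$, the Christ--Kiselev lemma \cite{CK}, used as in \cite{SS}, gives the same bound for the integral over $s<t$. Letting $n\to\infty$ proves \eqref{ybound}.

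\emph{Step 2: the equation for $q$.} Let $\psi\in V$, and let $D\psi\in V$ be the harmonic extension of its trace. Gradients of harmonic functions are orthogonal to gradients of $H_0^1$ functions. Hence $(\nabla q,\nabla\psi)=(\nabla z,\nabla D\psi)$ and $(\nabla w,\nabla D\psi)=0$. Test the equations for $z$ and $w$ with $D\psi$ and subtract. This gives the identity in \eqref{sigma} with
\[
\sigma=\dn z-\dn w-\partial_tD^*p\qquad\text{on }\Sigma_1 .
\]
The inequality in \eqref{sigma} follows from (K2). The bounds for $\sigma$ and $w$ in \eqref{str} then follow from (K1).

\emph{Step 3: the harmonic part.} Let $q_L$ be $q$ truncated at the levels $\pm L$, and take $\psi=q_L^3$ in \eqref{sigma}. Since the trace maps $H^1(\Omega)$ to $L^4(\Gamma)$,
\[
\tfrac34\|\nabla(q_L^2)\|^2\le\|\sigma\|_{L^2(\Gamma_1)}\|q_L\|_{L^4(\Gamma)}\|q_L^2\|_{L^4(\Gamma)}
\le C\|\sigma\|_{L^2(\Gamma_1)}\|z\|_V\|q_L^2\|_{H^1}.
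\]
Also $\|q_L^2\|\le C\|z\|_V^2$. Young's inequality, the embedding $H^1\subset L^6$ and the limit $L\to\infty$ give
\[
\|q\|_{12}^4\le C\|\sigma\|_{L^2(\Gamma_1)}^2\|z\|_V^2+C\|z\|_V^4 .
\]
Integrating in time bounds $q$. The bounds for $z$ follow by summation and \eqref{interp}.
\end{proof}

\subsection{Uniform bounds for quintic Dirichlet waves}
A tilde denotes extension by zero from $\Omega$ to $\R^3$.

\begin{lemma}\label{layer}
Let $w$ be a Dirichlet wave with $\|W(a)\|_\cH+\|\Box w\|_{L^1L^2}\le M$. Let $w^\circ$ solve $\Box w^\circ=\widetilde{\Box w}$ in $I\times\R^3$ with initial data $\widetilde W(a)$. Then, for every integer $K\ge1$,
\[
\sup_I\|\widetilde w-w^\circ\|_{L^6(\R^3)}\le CM^{1/3}\big(K\|\dn w\|_\Sigma+K^{-1/6}M\big)^{2/3}.
\]
\end{lemma}

\begin{proof}
Put $v=\widetilde w-w^\circ$ and $\phi=\dn w$. The energy estimates give $\|\nabla v(t)\|_{L^2(\R^3)}\le CM$. By Green's formula, $\Box v$ is the measure $\phi\,dS$ on $\Gamma$, and $v$ has zero initial data. Thus $v_r=\vartheta_r*v$ is given by
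\[
v_r(t,x)=\int_a^t\!\int_\Gamma k_r(t-s,|x-\eta|)\,\phi(s,\eta)\,dS(\eta)\,ds ,
\]
where $k_r$ is the radial free wave with data $(0,\vartheta_r)$. Explicitly,
\[
k_r(t,\rho)=r^{-2}k_1\Big(\frac tr,\frac\rho r\Big),\qquad
k_1(t,\rho)=\frac{\Theta(t+\rho)-\Theta(t-\rho)}{2\rho},\qquad
\Theta(s)=\int_{-\infty}^s\tau\,\vartheta(|\tau|)\,d\tau .
\]
The function $\Theta$ is smooth and supported in $[-1,1]$. So for $t\ge0$ the kernel $k_1$ is supported in $|t-\rho|\le1$, and $|k_1|+|\partial_\rho k_1|\le C/\rho$. By the Cauchy--Schwarz inequality, for any unit vector $e$,
\begin{align}
|v_r(t,x)|^2&\le Cr^{-1}\|\phi\|_\Sigma^2\int_\Gamma\frac{dS(\eta)}{|x-\eta|^2},\label{lay1}\\
|e\cdot\nabla v_r(t,x)|^2&\le Cr^{-3}\|\phi\|_\Sigma^2\int_\Gamma\frac{|e\cdot(x-\eta)|^2}{|x-\eta|^4}\,dS(\eta).\label{lay2}
\end{align}

The integral in \eqref{lay1} diverges as $x$ approaches $\Gamma$. The one in \eqref{lay2} stays bounded if $e$ is the normal direction. To see this, note that $|\nu(\xi)\cdot(\eta-\xi)|\le C|\eta-\xi|^2$ for $\xi,\eta\in\Gamma$. Hence there is $d_0>0$ such that, for $x=\xi+\alpha\nu(\xi)$ with $|\alpha|\le d_0$,
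\[
|x-\eta|^2\ge\alpha^2+\tfrac12|\eta-\xi|^2,\qquad |\nu(\xi)\cdot(x-\eta)|\le|\alpha|+C|\eta-\xi|^2 .
\]
For $e=\nu(\xi)$, the integral in \eqref{lay2} is therefore at most
\[
C\int_\Gamma\frac{\alpha^2+|\eta-\xi|^4}{(\alpha^2+|\eta-\xi|^2)^2}\,dS(\eta)\le C.
\]
So the derivative of $v_r$ along each of these normal segments is at most $Cr^{-3/2}\|\phi\|_\Sigma$.

If $\dist(x,\Gamma)\ge d_0$, then \eqref{lay1} gives $|v_r(t,x)|\le Cr^{-1/2}\|\phi\|_\Sigma$. Otherwise write $x=\xi+\alpha\nu(\xi)$ with $|\alpha|<d_0$. If $\alpha+2Kr\ge d_0$, we compare $v_r(t,x)$ with the value at $\xi+d_0\nu(\xi)$, a point at distance $d_0$ from $\Gamma$. If $\alpha+2Kr<d_0$, consider the $K$ disjoint balls of radius $r$ centered at $x+2jr\nu(\xi)$, $1\le j\le K$. On one of them the $L^6$ norm of $v(t)$ is at most $CK^{-1/6}M$. At its center $|v_r|\le Cr^{-1/2}K^{-1/6}M$, and we compare with this value. In all cases
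\[
r^{1/2}|v_r(t,x)|\le C\big(K\|\phi\|_\Sigma+K^{-1/6}M\big).
\]
Now apply (K4).
\end{proof}

\begin{proposition}\label{dirichlet}
Let $\kappa>0$. For each $R$ there is $Q(R)$ with the following property. If $w$ is a Dirichlet wave on $I$, $|I|\le1$, and
\[
\sup_I\|W\|_\cH\le R,\qquad \|\Box w+\kappa w^5\|_{L^1L^2}\le R,
\]
then $\|w\|_{L^5L^{10}}\le Q(R)$.
\end{proposition}

\begin{proof}
Put $G=\Box w+\kappa w^5$. Use \eqref{rellich} with a field equal to $\nu$ on $\Gamma$. Since
\[
\int_\Omega w^5X\cdot\nabla w=-\frac16\int_\Omega w^6\Div X,
\]
we obtain $\|\dn w\|_\Sigma\le C_R$. Given $\eps\in(0,1)$, we can thus divide $I$ into at most $C_R\eps^{-2}$ intervals on each of which
\[
\|\dn w\|_\Sigma+\|G\|_{L^1L^2}\le\eps .
\]
Let $J$ be one of them and let $a'$ be its left endpoint. Let $Y$ be the solution in (K3) with data $\widetilde W(a')$ at time $a'$, and put $Q_0=Q_0(R)$.

Suppose that $\|w\|_{L^5L^{10}}\le Q_0+2$ on an initial segment of $J$. On that segment $\|\Box w\|_{L^1L^2}+\|w\|_{L^4L^{12}}\le C_R$ by (K1). Apply Lemma \ref{layer} there with $K=\lceil\eps^{-1/2}\rceil$. It gives $\sup\|\widetilde w-w^\circ\|_{L^6}=o(1)$, where $o(1)$ denotes a quantity that depends only on $R$ and $\eps$ and tends to zero with $\eps$. The function $w^\circ-Y$ has zero data and source $\widetilde G-\kappa(\widetilde w^5-Y^5)$. The energy estimate in $\R^3$ therefore yields
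\[
\|(\widetilde w-Y)(t)\|_{L^6}\le o(1)+C\int_{a'}^t\big(\|\widetilde w\|_{L^{12}}^4+\|Y\|_{L^{12}}^4\big)\|\widetilde w-Y\|_{L^6}\,ds .
\]
By Gronwall's inequality and \eqref{interp}, $\|\widetilde w-Y\|_{L^5L^{10}}=o(1)$. For $\eps=\eps(R)$ small, the assumed bound improves to $Q_0+1$. By continuity it holds on all of $J$. Summing over the intervals completes the proof.
\end{proof}

\subsection{Uniform bounds in the presence of the feedback}
In this subsection $|I|\le1$ and
\begin{equation}\label{setting}
u\in\cW(I),\qquad \Box u+f(u)=h,\qquad \sup_I\|U\|_\cH+B(u)\le R .
\end{equation}
We write $\gamma$ for the trace of $u$, $q=D\gamma$, and $d(x)=\dist(x,\Gamma)$. The constants $C_R$ do not depend on any Strichartz norm of $u$.

\begin{lemma}\label{noconc}
Let $\kappa>0$ and let $k$ be a sufficiently large integer. Let $J\subset I$ be an interval with $\|\gamma_t\|_{L^2(J\times\Gamma)}\le2^{-k}/k$, and put $r_0=4^{-k}|J|$. Then on $J\times\Omega$ we have $|q|=q_1+q_2$ with $q_1,q_2\ge0$ and
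\[
\sup_J\|q_1\|_6^6\le C_Rk^{-1/3},\qquad q_2\le C_Rr_0^{-1/2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a Morawetz-type identity.} Let $X$ be a smooth field that vanishes on $\Gamma$. Then \eqref{rellich} holds for $u$, with no boundary integral. If $X$ has compact support in $\Omega$, this follows by applying \eqref{rellich} to a spatial cutoff of $u$. In general, cut $X$ off at distance $\eps$ from $\Gamma$. The gradients of the resulting fields are bounded uniformly in $\eps$, and dominated convergence applies.

Put $\beta=\frac12\Div X$ and $\mathsf Mu=X\cdot\nabla u+\beta u$. Add the identity obtained by testing \eqref{weak} with $\beta u$. On any interval $J'=[t_1,t_2]\subset J$ we get
\begin{equation}\label{virial}
\begin{aligned}
\iint\Big\{\sum_{i,j}\partial_iX_j\,\partial_iu\,\partial_ju+\beta\big(uf(u)-2F(u)\big)\Big\}
={}&-(u_t,\mathsf Mu)\Big|_{t_1}^{t_2}+\int_{J'}\la\dn u,\beta u\ra\\
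&+\iint\big(h\,\mathsf Mu-u\nabla\beta\cdot\nabla u\big).
\end{aligned}
\end{equation}
Here we used that $F(u(t))\in W^{1,1}(\Omega)$ for a.e. $t$, because $u\in L^5L^{10}$.

Fix $\xi\in\Gamma$. Let $\Omega_\rho$ and $\Gamma_\rho$ be the parts of $\Omega$ and $\Gamma$ within distance $\rho$ of $\xi$. For small $\rho$ take
\[
X=\chi(|x-\xi|/\rho)\,d\,\nabla d,
\]
where $\chi$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. On $\Omega_\rho$ we have
\[
\nabla X=\nabla d\otimes\nabla d+O(\rho),\qquad \beta=\tfrac12+O(\rho),\qquad \nabla\beta=O(1).
\]
On $\Omega_{2\rho}\setminus\Omega_\rho$ we have $\nabla X=O(1)$ and $\nabla\beta=O(1/\rho)$. By \eqref{hf},
\[
\tfrac\kappa2s^6-C\le sf(s)-2F(s)\le C(1+s^6).
\]
The bounds for $u$ in $L^6(\Omega)$ and $L^4(\Gamma)$ give
\begin{equation}\label{holder}
\|u\|_{L^2(\Omega_{2\rho})}+\|\mathsf Mu\|\le C_R\,\rho,\qquad \|\gamma\|_{L^2(\Gamma_{2\rho})}^2\le C_R\,\rho .
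\end{equation}
Write $\tau=|J'|\le1$ and $u_n=\nabla d\cdot\nabla u$. Then \eqref{virial} implies
\begin{equation}\label{local}
\int_{J'}\!\int_{\Omega_\rho}(u_n^2+u^6)\le C_R\big(\rho+\sqrt{\rho\tau}\big)
+C\int_{J'}\!\int_{\Omega_{2\rho}\setminus\Omega_\rho}\Big(|\nabla u|^2+u^6+\frac{u^2}{|x-\xi|^2}\Big).
\end{equation}

\emph{Step 2: the trace is small at small scales.} Let $t\in J$ and $0<r\le r_0$. Choose $J'\subset J$ of length $\tau=4^kr$ containing $t$. Average \eqref{local} over $\rho=2^jr$, $1\le j\le k$; these radii are at most $2^{-k}\tau$. The annuli are disjoint. By Hardy's inequality, the last integrand in \eqref{local} has integral at most $C_R$ over $\Omega$. Hence there is $t'\in J'$ with
\[
\int_{\Omega_{2r}}(u_n^2+u^6)(t')\le C_R\big(2^{-k/2}+k^{-1}\big)\le C_R/k .
\]
Integration along normal segments of length $r$, followed by H\"older's inequality, gives
\[
r^{-1}\|\gamma(t')\|_{L^2(\Gamma_r)}^2\le C\int_{\Omega_{2r}}(u_n^2+r^{-2}u^2)(t')\le C_Rk^{-1/3}.
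\]
Moreover, $\|\gamma(t)-\gamma(t')\|_{L^2(\Gamma)}^2\le\tau4^{-k}k^{-2}=rk^{-2}$. Therefore
\begin{equation}\label{morrey}
\|\gamma(t)\|_{L^2(\Gamma_r)}^2\le C_Rk^{-1/3}r\qquad\text{for all }t\in J,\ \xi\in\Gamma,\ r\le r_0 .
\end{equation}

\emph{Step 3: the harmonic extension.} The Poisson kernel of $\Omega$ is at most $Cd(x)|x-\eta|^{-3}$. Take $\xi\in\Gamma$ nearest to $x$, and put $\rho_j=2^jd(x)$. Use \eqref{morrey} when $\rho_j\le r_0$. For the other radii use the last bound in \eqref{holder}, which holds for every $\rho$. This gives
\[
|q(t,x)|\le C\sum_{j\ge0}2^{-j}\rho_j^{-1}\|\gamma(t)\|_{L^2(\Gamma_{\rho_j})}\le C_Rk^{-1/6}d(x)^{-1/2}+L,\qquad L=C_Rr_0^{-1/2}.
\]
Set $q_1=(|q|-L)_+$ and $q_2=\min(|q|,L)$. Then $d\,q_1^2\le C_Rk^{-1/3}$ and $\|q_1\|_{H^1}\le C_R$. Integration by parts along the normals shows that $\int_\Omega|\psi|\le C\int_\Omega d\,(|\psi|+|\nabla\psi|)$ for $\psi\in W^{1,1}(\Omega)$. Applying this to truncations of $q_1^6$, we obtain
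\[
\|q_1\|_6^6\le C_Rk^{-1/3}\int_\Omega\big(q_1^4+q_1^3|\nabla q_1|\big)\le C_Rk^{-1/3}.\qedhere
\]
\end{proof}

\begin{proposition}\label{uniform}
If \eqref{setting} holds, then $N(u)+\|u\|_{L^4L^{12}}\le C_R$.
\end{proposition}

\begin{proof}
By \eqref{str} it suffices to bound $\|u\|_{L^5L^{10}}$. If $\kappa=0$, then \eqref{str} and \eqref{f1} give, on any subinterval $J$,
\[
\|u\|_{L^5L^{10}}\le C_R+C\eps\|u\|_{L^5L^{10}}^5+C_\eps|J| .
\]
Choose $\eps$ and then $|J|$ small in terms of $R$. A continuity argument gives the bound on $J$, and hence on $I$.

Now let $\kappa>0$. Apply Lemma \ref{split} to $u$ on any subinterval. By \eqref{ybound}, its Dirichlet part satisfies $\sup\|W\|_\cH\le R'$, where $R'\ge1$ depends only on $R$. Let $Q=Q(R')$ be given by Proposition \ref{dirichlet}.

For large $k$, divide $I$ into at most $1+R^2k^24^k$ intervals $J$ as in Lemma \ref{noconc}. Divide each $J$ into $k4^k$ equal intervals $J'$, so that $|J'|=r_0/k\le1/k$. Suppose that $\|u\|_{L^5L^{10}}\le Q+2$ on an initial segment of $J'$, and write $u=w+y+q$ on that segment. There $N(u)\le C_R$, so $\|q\|_{L^4L^{12}}\le C_R$ by \eqref{str}. From \eqref{interp}, \eqref{ybound} and Lemma \ref{noconc},
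\[
\|y\|_{L^5L^{10}}\le C2^{-k},\qquad \|q_1\|_{L^5L^{10}}^5\le C_Rk^{-1/18},\qquad
\|q_2\|_{L^5L^{10}}^5\le|J'|\sup\|q_2\|_\infty^2\|q_2\|_6^3\le\frac{C_R}k .
\]
So $\|u-w\|_{L^5L^{10}}\to0$ as $k\to\infty$, at a rate depending only on $R$. By \eqref{f1} and $|J'|\le1/k$, the same is true of the $L^1L^2$ norm of
\[
\Box w+\kappa w^5=h-\big(f(u)-\kappa u^5\big)+\kappa(w^5-u^5).
\]
Fix $k=k(R)$ so that both norms are at most $1$. Proposition \ref{dirichlet} gives $\|w\|_{L^5L^{10}}\le Q$, and so $\|u\|_{L^5L^{10}}\le Q+1$. By continuity this holds on all of $J'$. The number of intervals $J'$ is bounded in terms of $R$.
\end{proof}

\subsection{Construction of solutions}

\begin{lemma}\label{monotone}
For $U_0\in\cH$ and $G\in L^1L^2$ there is a unique $u\in\cW(I)$ with $U(a)=U_0$, $\Box u=G$ and $\dn u+u+g(u_t)=0$ on $\Sigma_1$. The difference $z$ of two such functions satisfies
\begin{equation}\label{contr}
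\|Z(t)\|_\cH\le\|Z(a)\|_\cH+\int_a^t\|\Box z\|\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{contr} and uniqueness follow from \eqref{energy} and the monotonicity of $g$. Existence is standard (cf. \cite{LTa,CEL1}), and we recall the argument. Put $\mathcal A(u,v)=(-v,\varphi)$ whenever $u,v\in V$ and $\varphi\in L^2(\Omega)$ satisfy $(\varphi,\psi)=(u,\psi)_V+\la g(v),\psi\ra$ for all $\psi\in V$. This operator is densely defined and monotone in $\cH$. It is maximal by the Minty--Browder theorem. For data in its domain and sources in $W^{1,1}(I;L^2)$ there is therefore a Lipschitz solution \cite{Ba}.

Approximate general data and sources by such ones. By \eqref{contr}, the solutions $U^n$ converge in $C(I;\cH)$. By \eqref{energy} and \eqref{g2}, $u_t^n$ and $g(u^n_t)$ are bounded in $L^2(\Sigma_1)$, and
\[
\int_I\la g(u_t^n)-g(u_t^l),u_t^n-u_t^l\ra\to0\qquad\text{as }n,l\to\infty .
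\]
Minty's argument identifies the weak limit of $g(u_t^n)$ as $g(u_t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $U_0$ and let $I=[0,T]$, $T\le1$. Let $u^G$ be the function given by Lemma \ref{monotone}. By \eqref{energy} and \eqref{contr},
\[
\int_I\la g(u^G_t)-g(u^0_t),u^G_t-u^0_t\ra\le\|G\|_{L^1L^2}^2 .
\]
Then \eqref{g1} gives $\|u_t^G\|_{\Sigma_1}\le C(\|G\|_{L^1L^2}+T^{1/2}+\|u_t^0\|_{\Sigma_1})$. Hence $N(u^G-u^0)\le C\|G\|_{L^1L^2}+o(1)$, where $o(1)\to0$ as $T\to0$ independently of $G$. Since $u^0\in L^4L^{12}$, \eqref{str} yields
\[
\|u^G\|_{L^4L^{12}}\le C\|G\|_{L^1L^2}+o(1).
\]
Consider the set of $v\in C(I;V)$ with $\sup_I\|v\|_V\le\|U_0\|_\cH+1$ and $\|v\|_{L^4L^{12}}\le\eps$. It is closed in $C(I;V)$. On it $\|h-f(v)\|_{L^1L^2}\le C(T+\eps^4)$ by \eqref{interp}. Moreover,
\begin{equation}\label{flip}
\|f(v^1)-f(v^2)\|\le C\big(1+\|v^1\|_{12}^4+\|v^2\|_{12}^4\big)\|v^1-v^2\|_V .
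\end{equation}
If $\eps$ and then $T$ are small, the map $v\mapsto u^{h-f(v)}$ sends this set to itself and is a contraction by \eqref{contr}. This gives a local solution. Uniqueness follows from \eqref{contr}, \eqref{flip} and Gronwall's inequality.

Since $f(u)\in L^1L^2$, we have $\frac d{dt}\int_\Omega F(u)=(f(u),u_t)$. So \eqref{energy} gives \eqref{EE}. For $\|U_0\|_\cH\le R$ it follows that, on the whole interval of existence,
\begin{equation}\label{apriori}
\sup_t\|U(t)\|_\cH+\int\la g(u_t),u_t\ra\,dt\le C_R .
\end{equation}
By \eqref{g2}, $B(u)\le C_R$ on every compact subinterval of length at most one, and Proposition \ref{uniform} applies there. If the maximal existence time $T^*$ were finite, we would have $u\in L^4(0,T^*;L^{12})$ and $f(u)\in L^1(0,T^*;L^2)$. Lemma \ref{monotone} would extend the solution to $[0,T^*]$, and the local result would extend it further. Thus $T^*=\infty$ and \eqref{ETS} holds. Finally, \eqref{Lip} follows from \eqref{contr}, \eqref{flip} and \eqref{ETS}.
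\end{proof}

\section{Proof of Theorem \ref{T2}: The Global Attractor}

From now on Assumption \ref{A2} is in force. For $\mu\ge0$ put $E_\mu(Z)=\frac12\|Z\|_\cH^2+\frac\mu6\|z\|_6^6$.

\subsection{An observability inequality}

\begin{proposition}\label{obs}
There are $T>2$ and $C$ such that, for $\mu\in\{0,\kappa\}$, $z\in\cW([0,T])$ and $0<\delta\le\frac12$,
\begin{equation}\label{obs1}
\sup_{[0,T]}\|Z\|_\cH\le C\|\Box z+\mu z^5\|_{L^1L^2}+C\big(1+\mu N(z)^4\big)\big(\delta^{1/2}N(z)+\delta^{-1}B(z)\big).
\end{equation}
In particular, there is $C_1$ such that
\begin{equation}\label{obs2}
N(z)\le C_1\big(\|\Box z\|_{L^1L^2}+B(z)\big).
\end{equation}
\end{proposition}

\begin{proof}
Write $z=w+y+q$ as in Lemma \ref{split}, and abbreviate $N=N(z)$, $B=B(z)$.

\emph{Step 1: the Dirichlet part.} Put $G=\Box w+\mu w^5$ and $\bar E=\sup E_\mu(W)$. The energy identity gives $E_\mu(W(t))\ge\bar E/2-\|G\|_{L^1L^2}^2$ on $[0,T]$. Use \eqref{rellich} with $X=m$ on $[1,T-1]$, and add the equation tested with $w$:
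\[
\frac12\iint\big(w_t^2+|\nabla w|^2+\mu w^6\big)=\iint G\,(m\cdot\nabla w+w)-(w_t,m\cdot\nabla w+w)\Big|_1^{T-1}+\frac12\int_\Sigma m\cdot\nu\,|\dn w|^2 .
\]
By Assumption \ref{A2} there is $\zeta\in C_c^\infty((0,T)\times\overline\Omega)$ that equals $1$ on $[1,T-1]\times\Gamma_+$ and vanishes near $\Gamma_0$. The right side above is at most
\[
C_0\big(\bar E+\|G\|_{L^1L^2}^2+\|\zeta\dn w\|_\Sigma^2\big),
\]
with $C_0$ independent of $T$. We fix $T=4C_0+2$ and obtain
\begin{equation}\label{st1}
\sup\|W\|_\cH\le C\big(\|G\|_{L^1L^2}+\|\zeta\dn w\|_\Sigma\big).
\end{equation}

\emph{Step 2: the other two parts.} By \eqref{sigma}, $\|q\|_V^2=\la\sigma+\gamma,\gamma\ra$. By mollification in time, also $\frac d{dt}\|q\|_V^2=2\la\sigma+\gamma,\gamma_t\ra$. So both the mean and the total variation of $\|q\|_V^2$ on $[0,T]$ are at most $CNB$. With \eqref{ybound} this gives
\begin{equation}\label{st2}
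\sup\|Z-W\|_\cH\le C(NB)^{1/2}\le C\big(\delta^{1/2}N+\delta^{-1}B\big).
\end{equation}
By \eqref{str},
\begin{equation}\label{st2b}
\|G\|_{L^1L^2}\le\|\Box z+\mu z^5\|_{L^1L^2}+C\mu N^4\sup\|Z-W\|_\cH .
\end{equation}
In view of \eqref{st1}--\eqref{st2b}, inequality \eqref{obs1} will follow from
\begin{equation}\label{trace}
\|\zeta\dn w\|_\Sigma\le C\big(\delta^{1/2}N+\delta^{-1}B\big).
\end{equation}

To prove \eqref{trace} we separate an elliptic sector of frequencies, an idea taken from the trace estimates of \cite{LT92}. Let $\Lambda_j^2$ be the eigenvalues of $1-\Delta_\Gamma$. Expand functions on $\R\times\Gamma$ in its eigenfunctions, and take the Fourier transform in time with dual variable $\tau$. Let $\Pi$ be the orthogonal projection of $L^2(\R\times\Gamma)$ onto the frequencies
\[
\Lambda_j\ge1/\delta,\qquad |\tau|\le\delta\Lambda_j .
\]

\emph{Step 3: outside the sector.} By \eqref{sigma}, $\zeta\sigma=\zeta\,\dn D\gamma$. The Dirichlet-to-Neumann map $\dn D$ is bounded from $L^2(\Gamma)$ to $H^{-1}(\Gamma)$. Hence the norm of $\zeta\sigma$ in $H^1(\R;H^{-1}(\Gamma))$ is at most $CB$. Outside the sector, $\Lambda_j\le\delta^{-1}(1+|\tau|)$. Thus $\|(1-\Pi)\zeta\sigma\|_{L^2}\le C\delta^{-1}B$, and the inequality in \eqref{sigma} gives
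\[
\|(1-\Pi)\zeta\dn w\|_{L^2}\le C\delta^{-1}B .
\]

\emph{Step 4: inside the sector.} The function $v=\zeta w$ is a Dirichlet wave with compact support in time. It satisfies $\dn v=\zeta\dn w$ and $\|\Box v\|_{L^1L^2}+\|v\|_{H^1(\R\times\Omega)}\le CN$. Use normal coordinates $(n,\xi)\in[0,n_0)\times\Gamma$ near the boundary, with $n=d(x)$.

Let $\phi=\Pi\phi$ be real, of norm one in $L^2(\R\times\Gamma)$, and composed of finitely many eigenfunctions. For $n\ge0$, define $\Phi(t,n,\xi)$ by multiplying the coefficients of $\phi$ by $\exp\big(-n(\Lambda_j^2-\tau^2)^{1/2}\big)$. Then
\begin{equation}\label{model}
\Phi_{tt}-\Phi_{nn}-\Delta_\Gamma\Phi+\Phi=0,\qquad \Phi|_{n=0}=\phi .
\end{equation}
In the sector, $(\Lambda_j^2-\tau^2)^{1/2}\ge\Lambda_j/2\ge1/(2\delta)$. Let $\partial$ stand for all first derivatives. On $\R\times\R^+\times\Gamma$ we have
\begin{equation}\label{Phi}
\|\Phi\|_{L^2}^2+\|n\,\partial\Phi\|_{L^2}^2+\sup_t\|\Phi(t)\|_{L^2(\R^+\times\Gamma)}^2\le C\delta .
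\end{equation}
The first two terms are bounded by Plancherel's theorem. For the third, the Cauchy--Schwarz inequality over $|\tau|\le\delta\Lambda_j$ costs a factor $C\delta\Lambda_j$, and integration in $n$ gains $\Lambda_j^{-1}$.

Let $\chi(n)$ be a cutoff supported in $[0,n_0)$ and equal to $1$ near $0$. Green's formula for $v$ gives
\[
\iint\big(-v_t\,\chi\Phi_t+\nabla v\cdot\nabla(\chi\Phi)\big)=\iint\Box v\,\chi\Phi+\int\la\dn v,\phi\ra\,dt .
\]
Since $v=0$ at $n=0$, testing \eqref{model} with $\chi v$ gives
\[
\int_{\R\times\R^+\times\Gamma}\big(-\chi v_t\Phi_t+(\chi v)_n\Phi_n+\chi\nabla_\Gamma v\cdot\nabla_\Gamma\Phi+\chi v\Phi\big)=0 .
\]
The Euclidean metric and volume element differ from those of the product $\R^+\times\Gamma$ by $O(n)$, and $|\chi'|\le Cn$. So the two left sides differ by at most $C\int(|v|+|\partial v|)(|\Phi|+n|\partial\Phi|)$. By \eqref{Phi}, $|\int\la\dn v,\phi\ra\,dt|\le C\delta^{1/2}N$. Hence $\|\Pi\zeta\dn w\|_{L^2}\le C\delta^{1/2}N$.

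This proves \eqref{trace} and \eqref{obs1}. For \eqref{obs2}, take $\mu=0$ and $\delta$ small.
\end{proof}

The time $T$ is fixed for the rest of the paper.

\subsection{Asymptotic compactness}

\begin{proposition}\label{compact}
If $\|U_{0,n}\|_\cH\le R$ and $t_n\to\infty$, then $S_{t_n}U_{0,n}$ has a subsequence that converges in $\cH$.
\end{proposition}

\begin{proof}
Put $U_n(t)=S_{t_n+t}U_{0,n}$. By \eqref{apriori}, \eqref{g2} and the Arzel\`a--Ascoli theorem, we may pass to a subsequence such that, on every compact interval,
\begin{gather*}
U_n\rightharpoonup U\ \text{ weakly* in }L^\infty(I;\cH),\qquad u_n\to u\ \text{ a.e. and in }C(I;H^{3/4}(\Omega)),\\
\partial_tu_n\rightharpoonup u_t\quad\text{and}\quad g(\partial_tu_n)\rightharpoonup\bar g\quad\text{in }L^2(\Sigma_1).
\end{gather*}
We do not need to identify $\bar g$. The limit inherits the bound \eqref{ETS}. It satisfies \eqref{weak} with $G=h-f(u)$ and $\phi=-u-\bar g$. By Remark \ref{cont}, $u\in\cW(I)$ for every $I$.

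Put $z_n=u_n-u$ and $I_j=[-(j+1)T,-jT]$. On $I_j$ we have $N(z_n)\le C_R$ for large $n$, with $C_R$ independent of $j$.

\emph{Step 1: the source.} We claim that
\[
G_n:=\Box z_n+\kappa z_n^5=f(u)-f(u+z_n)+\kappa z_n^5
\]
tends to zero in $L^1L^2$ on every compact interval. We argue as Brezis and Lieb \cite{BrL} do. By \eqref{f1} and Young's inequality, $|G_n|\le\eps|z_n|^5+C_\eps(1+|u|^5)$. So $(|G_n|-\eps|z_n|^5)_+$ is dominated by a fixed function in $L^1L^2$. It tends to zero a.e., hence in $L^1L^2$. Since $z_n$ is bounded in $L^5L^{10}$ and $\eps$ is arbitrary, the claim follows.

\emph{Step 2: the energy of $z_n$ does not increase in the limit.} Fix $t<0$. By \eqref{energy} and the monotonicity of $g$,
\begin{align*}
E_\kappa(Z_n(0))-E_\kappa(Z_n(t))&=\int_t^0\big\{(G_n,\partial_tz_n)-\la g(\partial_tu_n)-\bar g,\partial_tz_n\ra\big\}\\
&\le\int_t^0\big\{(G_n,\partial_tz_n)+\la\bar g-g(u_t),\partial_tz_n\ra\big\}.
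\end{align*}
The last integral tends to zero, by Step 1 and because $\partial_tz_n\rightharpoonup0$ in $L^2(\Sigma_1)$. Thus, for every $j$,
\begin{equation}\label{defect}
\limsup_n\|Z_n(0)\|_\cH\le C_R\limsup_n\sup_{I_j}\|Z_n\|_\cH .
\end{equation}

\emph{Step 3: the remote past.} After a diagonal extraction, the limits
\[
d_j=\lim_n\int_{I_j}\la g(\partial_tu_n),\partial_tu_n\ra
\]
exist. They are summable by \eqref{apriori}. Let $b_j$ be the upper limit, as $n\to\infty$, of $B(z_n)$ on $I_j$. By \eqref{g2} and weak lower semicontinuity, $b_j^2\le C\eps+C_\eps d_j$ for each $\eps>0$. Hence $b_j\to0$. Now \eqref{defect}, Step 1 and \eqref{obs1} with $\mu=\kappa$ give
\[
\limsup_n\|Z_n(0)\|_\cH\le C_R\big(\delta^{1/2}+\delta^{-1}b_j\big).
\]
Let $j\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Differences of solutions near a compact set}

\begin{lemma}\label{near}
Let $K\subset\cH$ be compact and let $0<\eps\le1/(6C_1)$. There are a neighborhood $\mathcal O$ of $K$ and a constant $C'$ such that the difference $z=u^1-u^2$ of two solutions starting in $\mathcal O$ satisfies, on $[0,T]$,
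\begin{align}
\|\Box z\|_{L^1L^2}&\le\eps N(z)+C'\sup_{[0,T]}\|z\|,\label{near1}\\
N(z)&\le2C_1\big(\|z_t\|_{\Sigma_1}+\|g(u^1_t)-g(u^2_t)\|_{\Sigma_1}\big)+C'\sup_{[0,T]}\|z\| .\label{near2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{interp}, \eqref{ETS} and \eqref{Lip}, the map $U_0\mapsto u\in L^5L^{10}$ is continuous. The image of $K$ is therefore compact. Given $\eps'>0$, we can thus choose $L$ and $\mathcal O$ such that $\|(|u|-L)_+\|_{L^5L^{10}}\le\eps'$ for all $U_0\in\mathcal O$. Now
\[
|\Box z|=|f(u^1)-f(u^2)|\le C\big(1+L^4+(|u^1|-L)_+^4+(|u^2|-L)_+^4\big)|z| .
\]
For $\eps'$ small, H\"older's inequality and \eqref{str} give \eqref{near1}. The boundary condition gives
\[
B(z)\le\|z_t\|_{\Sigma_1}+\|g(u^1_t)-g(u^2_t)\|_{\Sigma_1}+2\|z\|_{\Sigma_1}.
\]
Also $\|z\|_{\Sigma_1}\le\eps N(z)+C_\eps\sup\|z\|$, by compactness of the trace. Inserting these bounds and \eqref{near1} into \eqref{obs2} proves \eqref{near2}.
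\end{proof}

\subsection{Trajectories of constant energy}

\begin{lemma}\label{bounded}
Let $U$ be a full trajectory with $\|U(t)\|_\cH\le R$ and $\|U(t)-U(s)\|_\cH\le R|t-s|$ for all $t,s$. Then $\|u(t)\|_\infty+\|\Delta u(t)\|\le C_R$ for a.e. $t$.
\end{lemma}

\begin{proof}
For a.e. $t$ we have $\|u_{tt}\|\le R$, $\|u_t\|_V\le R$ and
\[
(u,\psi)_V+(f(u),\psi)=(h-u_{tt},\psi)-\la g(u_t),\psi\ra\qquad\text{for all }\psi\in V .
\]
In particular $\|g(u_t)\|_{L^4(\Gamma)}\le C_R$. Take $\psi=(|u|-L)_+\operatorname{sgn}u$ with $L\ge0$, and put
\[
\alpha(L)=|\{x\in\Omega:|u|>L\}|^{1/6}+|\{x\in\Gamma:|u|>L\}|^{1/4}.
\]
By \eqref{hf}, $f(s)\operatorname{sgn}s\ge-C(1+|s|)$. H\"older's inequality and the embeddings of $V$ into $L^6(\Omega)$ and $L^4(\Gamma)$ give $\|\psi\|_V\le C_R\,\alpha(L)^2$. Hence $(L'-L)\alpha(L')\le C_R\,\alpha(L)^2$ for $L'>L$. By Stampacchia's iteration lemma \cite[Lemme 4.1]{St}, $\alpha(L)=0$ for some $L\le C_R$. The bound for $\Delta u$ then follows from the equation.
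\end{proof}

The next lemma is a classical Carleman argument with a convex weight.

\begin{lemma}\label{UC}
Let $z$ be a Dirichlet wave on every compact interval, with $\sup_\R\|Z\|_\cH<\infty$. If $\dn z=0$ on $\R\times\Gamma_1$ and $|\Box z|\le L|z|$ for some constant $L$, then $z=0$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$, and put $\chi_n(t)=\chi(t/n)$. For $\lambda>0$ set $v=e^{\lambda|m|^2/2}\chi_nz$. Then $e^{\lambda|m|^2/2}\Box(\chi_nz)=P_1+P_2$, where
\[
P_1=\Box v-\lambda^2|m|^2v,\qquad P_2=\lambda(2m\cdot\nabla v+3v).
\]
By \eqref{rellich} and integration by parts,
\[
\iint P_1P_2=2\lambda\iint\big(|\nabla v|^2+\lambda^2|m|^2v^2\big)-\lambda\int_{\R\times\Gamma}m\cdot\nu\,|\dn v|^2\ge2\lambda\lambda_1\iint v^2 .
\]
Here we used that $\dn v=0$ on $\Gamma_1$ and $m\cdot\nu\le0$ on $\Gamma_0$. The commutator $2\chi_n'z_t+\chi_n''z$ is $O(1/n)$ in $L^2(\Omega)$, and it is supported in a time interval of length $O(n)$. Therefore
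\[
4\lambda\lambda_1\iint v^2\le\iint(P_1+P_2)^2\le2L^2\iint v^2+C_\lambda/n .
\]
Fix $\lambda>L^2/\lambda_1$ and let $n\to\infty$.
\end{proof}

\begin{proposition}\label{strict}
A full trajectory with precompact range and constant energy is stationary.
\end{proposition}

\begin{proof}
By \eqref{EE}, $u_t=0$ on $\R\times\Gamma_1$. For $\tau\in\R$, the difference $z=u(\cdot+\tau)-u$ therefore vanishes on all of $\Gamma$, and $\dn z=0$ on $\Gamma_1$. Apply \eqref{near2} on every interval of length $T$, with $K$ the closure of the trajectory. This gives
\[
\sup_\R\|Z\|_\cH\le C'\sup_\R\|z\|\le C'|\tau|\sup_\R\|u_t\| .
\]
By Lemma \ref{bounded}, $u$ is bounded on $\R\times\Omega$. Hence $|\Box z|\le L|z|$ for some $L$, and $z=0$ by Lemma \ref{UC}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
A stationary point satisfies $\|u\|_V^2+(f(u),u)=(h,u)$. By \eqref{hf}, $\cN$ is bounded. Fix $\rho_0$ larger than $E(0)$ and $\sup_\cN E$.

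For $\rho\ge\rho_0$ the set $\mathcal E_\rho=\{E\le\rho\}$ is closed, bounded and forward invariant. By Proposition \ref{compact} and \eqref{Lip}, its $\omega$-limit set $\fA_\rho$ is compact and invariant, and it attracts $\mathcal E_\rho$.

The $\omega$-limit set of a solution is compact and invariant, and $E$ is constant on it by monotonicity. The same is true of the $\alpha$-limit set of a full trajectory in $\fA_\rho$. By Proposition \ref{strict}, all these limit sets lie in $\cN$. So every solution approaches $\cN$, and $\fA_\rho\subset\mathrm M^u(\cN)\cap\mathcal E_{\rho_0}$. By invariance, $\fA_\rho=\fA_{\rho_0}=:\fA$ for all $\rho\ge\rho_0$.

Every bounded set lies in some $\mathcal E_\rho$, so $\fA$ is the global attractor. It contains every bounded full trajectory, and hence it contains $\mathrm M^u(\cN)$.
\end{proof}

\section{Proof of Theorem \ref{T3}: Quasi-stability}

Apply Lemma \ref{near} with $K=\fA$ and a value of $\eps$ chosen below. For two solutions starting in $\mathcal O$, put $z=u^1-u^2$ and
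\[
\mathcal D=\int_0^T\la g(u^1_t)-g(u_t^2),z_t\ra\,dt .
\]
By \eqref{nondeg}, $\|z_t\|_{\Sigma_1}^2\le\mathcal D/c_0$ and $\|g(u^1_t)-g(u^2_t)\|_{\Sigma_1}^2\le c_1\mathcal D$. So \eqref{near2} gives
\[
N(z)^2\le C_2\mathcal D+C\sup_{[0,T]}\|z\|^2,
\]
where $C_2$ depends only on $C_1$, $c_0$ and $c_1$. By \eqref{energy} and \eqref{near1},
\[
\mathcal D\le\tfrac12\|Z(0)\|_\cH^2-\tfrac12\|Z(T)\|_\cH^2+\eps N(z)^2+C'N(z)\sup_{[0,T]}\|z\| .
\]
Choose $\eps\le1/(4C_2)$. Young's inequality then gives
\[
\|Z(T)\|_\cH^2\le N(z)^2\le C_2\big(\|Z(0)\|_\cH^2-\|Z(T)\|_\cH^2\big)+C\sup_{[0,T]}\|z\|^2 ,
\]
and therefore
\begin{equation}\label{step}
\|Z(T)\|_\cH^2\le\frac{C_2}{1+C_2}\|Z(0)\|_\cH^2+C\sup_{[0,T]}\|z\|^2 .
\end{equation}

The set $\mathcal E_{\rho_0+1}$ contains a neighborhood of $\fA$, so it is absorbing. For $t_0$ large, the closure $\fB$ of $S_{t_0}\mathcal E_{\rho_0+1}$ lies in $\mathcal O$. This set is bounded, forward invariant and absorbing. For data in $\fB$ we may iterate \eqref{step} on the intervals $[jT,(j+1)T]$, and use \eqref{Lip} between consecutive multiples of $T$. The result is \eqref{QS}.\qed

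\section{Proof of Theorem \ref{T4}: Properties of the Attractor}

\subsection{Proof of Parts (I) and (III)}
The $L^2(\Omega)$ norm is a compact seminorm on $V$. Thus \eqref{Lip} and \eqref{QS} say that $(\cH,S_t)$ is quasi-stable on $\fB$, and on $\fA\subset\fB$, in the sense of \cite[Definition 7.9.2]{CL}. A compact global attractor on which the system is quasi-stable has finite fractal dimension \cite[Theorem 7.9.6]{CL}. This proves (I).

For (III) we use \cite[Theorem 7.9.9]{CL}. It applies to a system that is quasi-stable on a bounded absorbing set, provided the trajectories from that set are uniformly H\"older continuous in time in a larger space. It yields an exponential attractor whose dimension is finite in the larger space. For trajectories from $\fB$, the equation gives
\[
\|u_t\|+\|u_{tt}\|_{V'}\le C\big(1+\|g(u_t)\|_{L^2(\Gamma_1)}\big).
\]
By \eqref{apriori} and \eqref{g2}, the right side is uniformly bounded in $L^2$ on bounded time intervals. So these trajectories are uniformly $\frac12$-H\"older continuous in $L^2(\Omega)\times V'$ on such intervals, and (III) follows.

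\subsection{Proof of Part (II)}
Let $U$ be a full trajectory in $\fA$. Apply \eqref{QS} to $U(\cdot+\tau)$ and $U$, and let the initial time tend to $-\infty$. This gives
\[
\|U(t+\tau)-U(t)\|_\cH\le C\sup_s\|u(s+\tau)-u(s)\|\le C|\tau| ,
\]
with $C$ independent of the trajectory. Together with Lemma \ref{bounded}, this proves the stated bound.

By \eqref{nondeg}, $g(u_t)$ is then bounded in $H^1(\Omega)$, so its trace is bounded in $H^{1/2}(\Gamma)$. If $\Gamma_1$ is a union of components of $\Gamma$, elliptic regularity for the Dirichlet and Robin problems bounds $u(t)$ in $H^2(\Omega)$. The bound in $H^2\times H^1$ extends from almost every $t$ to every $t$ by continuity in $\cH$.

\subsection{Proof of Part (IV)}
Here $f(0)=0$, $f'(0)\ge0$ and $\cN=\{0\}$. On bounded sets,
\[
\tfrac12\|U\|_\cH^2\le E(U)\le C_R\|U\|_\cH^2 .
\]
Since $E\le0$ on $\mathrm M^u(\cN)$, we have $\fA=\{0\}$. So bounded sets are attracted to zero, and it suffices to find an integer $n\ge2$ such that
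\begin{equation}\label{decay}
E(U_0)\le1/n\quad\Longrightarrow\quad E(S_{2n}U_0)\le(1-1/n)E(U_0).
\end{equation}

Suppose that \eqref{decay} fails for every $n$, along solutions $u_n$ with $e_n^2=E(U_n(0))\le1/n$. Put $z_n=u_n(n+\cdot)/e_n$ on $[-n,n]$. Then $\|Z_n\|_\cH\le\sqrt2$ and $\|Z_n(0)\|_\cH\ge c>0$. By \eqref{EE} and \eqref{nondeg}, both $\partial_tz_n$ and $\dn z_n+z_n$ tend to zero in $L^2((-n,n)\times\Gamma_1)$.

Along a subsequence, $z_n\to z$ a.e. and in $C(I;L^2(\Omega))$ for every $I$. Estimate \eqref{near2}, with $K=\{0\}$ and $u^2=0$, shows that $z\ne0$. The functions $f(e_nz_n)/e_n$ are bounded in $L^\infty L^{6/5}$ and converge a.e. to $f'(0)z$. By Remark \ref{cont}, $z\in\cW(I)$ for every $I$, and
\[
\Box z+f'(0)z=0,\qquad z_t=\dn z+z=0\ \text{ on }\R\times\Gamma_1 .
\]
Lemma \ref{UC}, applied to $z(\cdot+\tau)-z$, shows that $z$ does not depend on time. Then $\|z\|_V^2+f'(0)\|z\|^2=0$, so $z=0$. This contradiction proves \eqref{decay} and completes the proof of Theorem \ref{T4}.\qed

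\end{document}
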